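\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Determination of the low frequency exponent of a mean-field model for jammed soft spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hessian of a random network of springs with independent random directions in $d$ dimensions. Above the isostatic point its density of states has been observed to behave as $\omega^\alpha$, with an exponent that depends on the distribution of the coordination number.

We determine $\alpha$, defined through the cumulative density of states, for every $d\ge2$ and every coordination law of finite variance which satisfies a strict Maxwell count. This covers all the hyperstatic regular and shifted Poisson ensembles with smallest coordination $z_0\ge d+1$.

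If $z_0\ge d+2$, we prove that the cumulative density is asymptotic to $A\,\omega^{z_0-d+1}$ and we give a formula for $A$. If $z_0=d+1$, the exponent varies continuously: in three dimensions $\alpha=2\sqrt{1-12p_4/Z}-1$, where $Z$ is the mean coordination and $p_4$ is the fraction of vertices with four contacts. The quartic law holds exactly when $z_0=d+4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the bottom of the spectrum of a sparse random block Laplacian, when the number of blocks goes to infinity and their size $d$ is kept fixed. The matrix is the Hessian of a network of unstressed springs, which lie on the edges of a random graph and point in independent random directions of $\R^d$. It was proposed in \cite{parisi} as a mean-field model of jammed spheres, and was further studied in \cite{CKMZ,BPPS,PC,pernici}.

The network is called hyperstatic when its mean coordination $Z$ exceeds $2d$. For $d\to\infty$ with $Z/d$ fixed, the spectral law on regular and Erd\H{o}s-R\'enyi graphs is the Marchenko-Pastur law \cite{parisi,PC,pernici}, which has a gap at the origin if $Z>2d$.

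At finite $d$ the gap is filled by a tail. Benetti, Parisi, Pietracaprina and Sicuro \cite{BPPS} studied this tail numerically for $d=3$. They found a power law $D(\omega)\sim\omega^\alpha$ for the density of states, with $\alpha\simeq4$ on $7$-regular graphs, and they concluded that $\alpha$ depends in a nontrivial way on the coordination distribution. The value $4$ is of special interest, since it is the exponent of the non-phononic modes of structural glasses \cite{LB}. As far as we know, this dependence has not been determined, and no power law upper bound has been proved for any $d\ge2$.

Here we compute $\alpha$, starting from the following observation. In a hyperstatic network the static cavity recursion keeps a finite solution when the response of every branch is amplified by a factor $\theta$ slightly larger than $1$. This margin bounds the Hessian from below by a block diagonal operator, so that the low frequency modes can be counted on a single $d\times d$ block.

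Sect.~II defines the ensemble and states the results. Sect.~III expresses the resolvent through a recursion on a tree. Sect.~IV contains the proofs of the power laws. In Appendix A we verify our hypothesis for the standard ensembles, and in Appendix B we compute the lower tail of the spectrum of one block.

Several ingredients have precedents. The reduction of a branch to one scalar, possible because the blocks have rank one, appears in the cavity equations of \cite{parisi,BPPS} and in the resummation of primitive tree walks of \cite{PC}. The probability that the bonds of one vertex are almost coplanar was used in \cite{parisi,BPPS} to explain heuristically the tails of the local resolvent. We find that this one-vertex count gives the true exponent unless vertices with $d+1$ contacts are present. In that case the exponent solves an equation of Kesten type \cite{kesten,JO}. The monotone limit at zero spectral parameter is taken from the study of the rank of sparse graphs \cite{BLS}, and counting functions like ours occur in orientability problems \cite{lelarge}. The scalar case $d=1$ is different: the Erd\H{o}s-R\'enyi Laplacian has a Lifshitz tail \cite{KKM,HMT}.

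Notation. $\E[Y;\mathcal A]$ is the expectation of $Y$ restricted to the event $\mathcal A$. The eigenvalues of a symmetric matrix $M$ are $\sigma_1(M)\le\sigma_2(M)\le\cdots$. The $d\times d$ blocks of an operator $Q$ are $Q_{vw}$. Positive constants $c,C$ may change from line to line.

\section{The spring network and the hyperstatic regimes}

Fix $d\ge2$ and a law $(p_k)$ on the nonnegative integers, with mean $Z>0$ and finite variance. Let $z_0$ be the smallest $k$ with $p_k>0$. We take the configuration model on $N$ vertices with this degree law. Each bond $vw$ carries an independent uniform unit vector $a_{vw}=a_{wv}\in\R^d$ and the projector $X_{vw}=a_{vw}a_{vw}^T$. The Hessian $L_N$ is the $Nd\times Nd$ matrix of the quadratic form
\begin{equation}
\mathcal E(u)=\sum_{\text{bonds }vw}\big(a_{vw}\cdot(u_v-u_w)\big)^2,\qquad u_v\in\R^d .
\label{energy}
\end{equation}
The mean spectral distribution of $L_N$ converges to a law $\nu$, as shown in Sect.~III. The cumulative density of states and its exponent are
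\[
\Phi(\omega)=\nu([0,\omega^2]),\qquad \alpha+1=\lim_{\omega\to0}\frac{\log\Phi(\omega)}{\log\omega}.
\]

Draw $k$ from $(p_k)$, and then let $J_q$ be binomial with parameters $k$ and $q$. Throughout the paper we assume the following strict Maxwell count: there is $\theta_0>1$ such that
\begin{equation}
\E\,(d-J_q)_+\le\frac{Z(1-q)^2}{2\theta_0}\qquad\text{for all }0\le q\le1 .
\label{maxwell}
\end{equation}
At $q=0$ this requires $Z>2d$. For general $q$, think of a fraction $q$ of the contacts as attached to rigid supports. The left side then counts the remaining degrees of freedom, and $Z(1-q)^2/2$ counts the bonds available to constrain them.

Appendix A proves Eq.~(\ref{maxwell}) whenever $Z>2d$ and one of the following holds:
\begin{itemize}
\item[(a)] $z_0\ge2d$, which includes the regular graphs;
\item[(b)] the degree is $z_0$ plus a Poisson variable, with $z_0\ge d+1$.
\end{itemize}
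These cases contain all the hyperstatic coordination laws of \cite{BPPS}.

Taking $q=1$ and $q\to1$ in Eq.~(\ref{maxwell}) shows that $z_0\ge d+1$. The left side is at least $p_{d+1}\binom{d+1}{2}q^{d-1}(1-q)^2$, so we also have
\begin{equation}
r:=\frac{d(d+1)\,p_{d+1}}{Z}<1 .
\end{equation}
There are two regimes.

\subsection{$z_0\ge d+2$, soft vertices}

For $n\ge d$ and positive $t_1,\dots,t_n$, put $m=n-d+1$ and
\begin{equation}
\kappa(t_1,\dots,t_n)=\frac{c_d^{\,m}\,\Omega_m}{\E|\det(b_1,\dots,b_{d-1})|}\;
\E\left[\Big(t_1\cdots t_n\,\det\sum_{i=1}^n\frac{b_ib_i^T}{t_i}\Big)^{1/2}\right].
\label{kappa}
\end{equation}
Here the $b_i$ are independent uniform unit vectors of $\R^{d-1}$, and $\Omega_m$ is the volume of the unit ball of $\R^m$. The number $c_d=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))$ is the density at $0$ of one coordinate of a uniform unit vector of $\R^d$.

Proposition 5 states that
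\begin{equation}
\lim_{\omega\to0}\frac{\Phi(\omega)}{\omega^{z_0-d+1}}=A,\qquad
A=\frac{p_{z_0}}d\,\E\,\kappa(h_1,\dots,h_{z_0})\in(0,\infty),
\label{main1}
\end{equation}
where the $h_i$ are independent copies of the static compliance of a branch, defined in Sect.~III. Thus $\alpha=z_0-d$. For $7$-regular graphs in $d=3$ this is the quartic law observed in \cite{BPPS}.

\subsection{$z_0=d+1$, soft chains}

Let $x,x'$ be independent copies of the absolute value of one coordinate of a uniform unit vector of $\R^d$. For $|\gamma|<1$ put
\begin{equation}
R(\gamma)=\E\,(x/x')^\gamma=\frac{\Gamma(\frac d2)^2}{\cos(\frac{\pi\gamma}2)\,\Gamma(\frac{d+\gamma}2)\,\Gamma(\frac{d-\gamma}2)} .
\end{equation}
This function is even and strictly convex, equals $1$ at $0$, and diverges as $\gamma\to1$. Since now $0<r<1$, the equation $rR(\gamma)=1$ has a unique root $\gamma\in(0,1)$. Proposition 6 states that
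\begin{equation}
\lim_{\omega\to0}\frac{\log\Phi(\omega)}{\log\omega}=2\gamma .
\label{main2}
\end{equation}
For $d=3$ one has $R(\gamma)=1/(1-\gamma^2)$, and therefore
\[
\alpha=2\sqrt{1-12p_4/Z}-1 .
\]
When the degree is $4$ plus a Poisson variable of mean $3$, this gives $\alpha\simeq0.913$. The one-vertex count would give $\alpha=1$.

\section{The resolvent on the tree}

The configuration model converges locally to the unimodular Galton-Watson tree \cite{hofstad}. Its root $o$ has degree law $p_k$, and the other vertices have independent degrees with law $kp_k/Z$. With its bond vectors, the tree satisfies the mass transport principle \cite{AL}:
\begin{equation}
\E\sum_vF(o,v)=\E\sum_vF(v,o)
\label{mtp}
\end{equation}
for every nonnegative isomorphism invariant function $F$ of the marked tree and two of its vertices.

The branch of a directed bond $v\to w$ is the component of $v$ after the bond is removed. By a random branch we mean the branch of $y\to o$, for a neighbor $y$ of the root. From the degree laws,
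\begin{equation}
\E\sum_{y\sim o}F(o,y)=Z\,\E'F(o,y),
\label{edge}
\end{equation}
where under $\E'$ the tree consists of a bond $oy$ joining two independent random branches.

Almost surely, any $d$ distinct bond vectors are linearly independent. We let $L$ be the self-adjoint operator on the tree obtained by closing the form (\ref{energy}) from the finitely supported fields.

Given inputs $t_{y\to v}\in[1,\infty]$, define
\[
g^\eta_{v\to w}(t)=a_{vw}\cdot\Big(\eta+\sum_{y\sim v,\ y\ne w}\frac{X_{vy}}{t_{y\to v}}\Big)^{-1}a_{vw}.
\]
This is nondecreasing in the inputs and nonincreasing in $\eta>0$. It is also defined at $\eta=0$ if at least $d$ inputs are finite. For $\theta\ge1$ and $\eta>0$ consider the equations
\begin{equation}
h_{v\to w}=1+\theta\,g^\eta_{v\to w}(h).
\label{rec}
\end{equation}

They have a unique solution $h^{\theta,\eta}$, which is the uniform limit of the iteration from any initial data. Indeed, after one step all values lie in $[1,1+\theta/\eta]$. If $t'\le ct$ on all bonds, with $c\ge1$, then $g^\eta(t')\le c\,g^\eta(t)$. The next iterates therefore satisfy the same inequality with $c-1$ multiplied by $\theta/(\theta+\eta)$.

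Iterating from $t=1$ shows that $h^{\theta,\eta}$ is nondecreasing in $\theta$ and nonincreasing in $\eta$. We put
\[
h^\theta=\lim_{\eta\downarrow0}h^{\theta,\eta}\in[1,\infty].
\]
The static compliance in Eq.~(\ref{main1}) is $h^1_{y\to o}$.

For $\theta=1$ the recursion gives the resolvent:
\begin{equation}
\big((L+\eta)^{-1}\big)_{oo}=\Big(\eta+\sum_{y\sim o}\frac{X_{oy}}{h^{1,\eta}_{y\to o}}\Big)^{-1}.
\label{res}
\end{equation}
To prove this, write the quadratic form of the left side at $f\in\R^d$ as
\[
\sup_u\{2f\cdot u_o-\mathcal E(u)-\eta\|u\|^2\}.
\]
We get a lower bound by requiring $u$ to vanish outside the ball of radius $n$. We get an upper bound by dropping all terms not contained in that ball. Both bounds are evaluated by eliminating vertices from the leaves inwards, using
\[
\min_u\{u\cdot Mu+(a\cdot u-x)^2\}=\frac{x^2}{1+a\cdot M^{-1}a}\qquad(M>0).
\]
This produces the iterations of Eq.~(\ref{rec}) from $t=1$ and from $t=\infty$, which have the same limit.

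The same bounds hold for $L_N$ at every vertex whose ball of radius $n+1$ is a tree. By local convergence, the mean Stieltjes transform of $L_N$ converges at every point $-\eta<0$. Hence $\nu$ exists, and
\begin{equation}
d\,\Phi(\omega)=\E\tr Q_{oo},\qquad Q=\mathbf 1_{[0,\omega^2]}(L).
\label{phi}
\end{equation}

We shall often use the following independence property. Every quantity that we attach to $y\to v$ by such recursions is a function of $a_{yv}$ and of the branch, unchanged by a common rotation of all vectors. The law of the branch is rotation invariant, so any family of these quantities is independent of $a_{yv}$. Now let $v$ be the root, or the first vertex of a random branch, and condition on its degree. The families entering $v$ from its children are then independent and identically distributed, and they are independent of all the bond vectors at $v$.

\section{The limit of small frequency, $d$ and $Z$ fixed}

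The argument proceeds as follows. Proposition 1 shows that $h^\theta$ is finite for some $\theta>1$. Proposition 2 deduces a block diagonal lower bound on $L$. Propositions 3 and 4 estimate the probability that one of its blocks has a small eigenvalue. Propositions 5 and 6 give the two power laws.

\medskip
\textsl{Proposition 1}. If $1\le\theta<\theta_0$, then almost surely $h^\theta$ is finite on all directed bonds and satisfies Eq.~(\ref{rec}) with $\eta=0$.

\medskip
\textsl{Proof of Proposition 1}. The value $h^\theta_{v\to w}$ is finite if and only if at least $d$ of its inputs are finite. Sufficiency follows from linear independence. If at most $d-1$ inputs are finite, choose $u$ orthogonal to their bond vectors with $a_{vw}\cdot u\ne0$. The inequality
\begin{equation}
(a\cdot u)^2\le(a\cdot M^{-1}a)\,(u\cdot Mu)\qquad(M>0)
\label{cs}
\end{equation}
then shows that $g^\eta_{v\to w}(h^{\theta,\eta})$ diverges as $\eta\downarrow0$.

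Let $q=\Pp(h^\theta_{y\to o}<\infty)$. The number $J$ of finite values entering the root has the law of $J_q$. Call a bond loose if $h^\theta$ is infinite in both of its directions. For $\eta>0$ and $y\sim o$ put
\[
h_y=h^{\theta,\eta}_{y\to o},\qquad h_y'=h^{\theta,\eta}_{o\to y},\qquad
M=\sum_y\frac{X_{oy}}{h_y},\qquad
\ell_y=\frac{a_{oy}\cdot(\eta+M)^{-1}a_{oy}}{h_y}.
\]
Then $\sum_y\ell_y=\tr M(\eta+M)^{-1}\le d$. The rank-one inversion formula gives
\begin{equation}
\ell_y=\frac{h_y'-1}{h_y'-1+\theta h_y}\ge\frac{h_y'-1}{\theta(h_y+h_y')}.
\label{lev}
\end{equation}

If $J\ge d$, no bond at the root is loose. If $J<d$, each of the $J$ bonds with finite incoming value has $h_y'\to\infty$, and hence $\ell_y\to1$. By Fatou's lemma for bounded variables,
\[
\limsup_{\eta\downarrow0}\E\sum_{y:\ oy\text{ loose}}\ell_y\le\E(d-J_q)_+ .
\]

Under $\E'$ the two directions of the bond are independent and identically distributed. Eqs.~(\ref{edge}) and (\ref{lev}), symmetrized in the two directions, give
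\[
\E\sum_{y:\ oy\text{ loose}}\ell_y\ge\frac Z{2\theta}\,\E'\Big[1-\frac2{h_y+h_y'};\ oy\text{ loose}\Big]
\longrightarrow\frac{Z(1-q)^2}{2\theta}.
\]
Since $\theta<\theta_0$, Eq.~(\ref{maxwell}) forces $q=1$.

Thus all values directed towards the root are finite. Every vertex has at least $d+1$ bonds, so the other values are finite by induction on the distance from the root. The recursion at $\eta=0$ follows by continuity. $\square$

\medskip
From now on $1<\theta<\theta_0$. We define larger compliances by $H^{(0)}=h^\theta$ and
\begin{equation}
H^{(k+1)}_{v\to w}=1+\theta\,(\deg v-d)\max_{y\sim v,\ y\ne w}g^0_{v\to w}(t^{y}).
\label{H}
\end{equation}
Here $t^y$ has the input $H^{(k)}_{y\to v}$ from $y$, and the inputs $h^\theta$ from the other neighbors. Since $\deg v-d\ge1$, the sequence is nondecreasing. Let $H\ge h^\theta$ be its limit, and put
\[
W_v=\sum_{y\sim v}\frac{X_{vy}}{H_{y\to v}} .
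\]

The next statement is a block version of the classical derivation of a Hardy inequality from a positive supersolution.

\medskip
\textsl{Proposition 2}. Almost surely, every $u$ in the form domain of $L$ satisfies
\begin{equation}
\sum_vu_v\cdot W_vu_v\le C_\theta\,\mathcal E(u),\qquad C_\theta=\frac{\theta(2\theta-1)}{(\theta-1)^2}.
\label{hardy}
\end{equation}
Consequently, with $\chi=\sigma_1(W_o)$, for all $K,\omega>0$,
\begin{align}
\E[\tr Q_{oo};\ \chi>K\omega^2]&\le\frac{C_\theta}K\,d\,\Phi(\omega),\label{outside}\\
\Phi(\omega)&\le2\,\Pp(\chi\le2C_\theta\,\omega^2).\label{upper}
\end{align}

\medskip
\textsl{Proof of Proposition 2}. Put $t=h^\theta$ on the bonds directed towards the root. On the other bonds define $t$ from the root outwards by
\[
t_{v\to w}=1+\theta\,(\deg v-d)\,g^0_{v\to w}(t).
\]
At most one input here, the one from the parent of $v$, differs from $h^\theta$. By induction, $t_{v\to w}\le H^{(k+1)}_{v\to w}$ when $v$ is at distance $k$ from the root. Hence $t\le H$ on all bonds.

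Let $u$ have finite support. Let $U$ and $V$ be the sums of $(a_{vw}\cdot u_w)^2/t_{v\to w}$ over the bonds $v\to w$ directed towards the root and away from it, respectively. Both sums are finite, and the left side of Eq.~(\ref{hardy}) is at most $U+V$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac{(a_{vw}\cdot u_w)^2}{t_{v\to w}}\le\big(a_{vw}\cdot(u_w-u_v)\big)^2+\frac{(a_{vw}\cdot u_v)^2}{t_{v\to w}-1}.
\label{step}
\end{equation}

If $w$ is the parent of $v$, Eq.~(\ref{cs}) bounds the last term by
\[
\frac1\theta\sum_{y\text{ child of }v}\frac{(a_{vy}\cdot u_v)^2}{t_{y\to v}} .
\]
Summing over $v\neq o$ gives $U\le\mathcal E(u)+U/\theta$.

For the other direction, put $M_v=\sum_{y\sim v}X_{vy}/t_{y\to v}$ and $\ell_w=a_{vw}\cdot M_v^{-1}a_{vw}/t_{w\to v}$. Then $\sum_w\ell_w=d$, and rank-one inversion gives $a_{vw}\cdot M_v^{-1}a_{vw}=(1-\ell_w)\,g^0_{v\to w}(t)$. By Eq.~(\ref{cs}),
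\[
\sum_{w\sim v}\frac{(a_{vw}\cdot u_v)^2}{g^0_{v\to w}(t)}
\le\sum_{w\sim v}(1-\ell_w)\,u_v\cdot M_vu_v=(\deg v-d)\,u_v\cdot M_vu_v .
\]
Also $\sum_vu_v\cdot M_vu_v=U+V$. Summing Eq.~(\ref{step}) over the outward bonds therefore gives $V\le\mathcal E(u)+(U+V)/\theta$.

The two inequalities imply $U+V\le C_\theta\mathcal E(u)$. Fatou's lemma extends Eq.~(\ref{hardy}) to the form domain.

Apply Eq.~(\ref{hardy}) to the $d$ columns of $Q$ at the root. Each of them satisfies $\mathcal E(u)\le\omega^2\|u\|^2$, so
\[
\sum_v\tr(Q_{ov}W_vQ_{vo})\le C_\theta\,\omega^2\tr Q_{oo}.
\]
By Eq.~(\ref{mtp}) and $Q^2=Q$, the left side has expectation $\E\tr(W_oQ_{oo})\ge\E[\chi\tr Q_{oo}]$. This proves Eq.~(\ref{outside}). Taking $K=2C_\theta$ and using $\tr Q_{oo}\le d$ gives Eq.~(\ref{upper}). $\square$

\medskip
\textsl{Proposition 3}. Let $n\ge d$ and $m=n-d+1$. Let $M=\sum_{i=1}^na_ia_i^T/t_i$, with independent uniform unit vectors $a_i$ and fixed finite $t_i\ge1$. For $0<s\le\frac12$ and $\lambda>0$,
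\begin{equation}
\Pp(\sigma_1(M)\le\lambda)\le C_{n,d}\,\lambda^{sm}\prod_{i=1}^nt_i^s .
\label{ball}
\end{equation}
Moreover, as $\omega\to0$,
\begin{equation}
\Pp(\sigma_1(M)\le\omega^2)=(\kappa(t)+o(1))\,\omega^m,\qquad
\Pp(\sigma_2(M)\le\omega^2)=o(\omega^m).
\label{sharp}
\end{equation}

\medskip
\textsl{Proof of Proposition 3}. Order the $t_i$ increasingly and put $\rho_i=\min\big(1,\sqrt{\lambda t_{\max(i,d)}}\big)$. If $\sigma_1(M)\le\lambda$, some unit vector $e$ has $|a_i\cdot e|\le\rho_i$ for all $i$. Every unit vector $e'$ within distance $\rho_d$ of $e$ then has $|a_i\cdot e'|\le2\rho_i$. These vectors cover a fraction at least $c\rho_d^{d-1}$ of the sphere.

For fixed $e'$ one has $\Pp(|a_i\cdot e'|\le2\rho_i)\le C\rho_i$. Integrating over $e'$,
\[
c\,\rho_d^{d-1}\,\Pp(\sigma_1(M)\le\lambda)\le C^n\rho_d^{d-1}\prod_{i=d}^n\rho_i .
\]
Eq.~(\ref{ball}) follows from $\rho_i\le(\lambda t_i)^s$ for $i\ge d$. Eq.~(\ref{sharp}) is proved in Appendix B. $\square$

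\medskip
\textsl{Proposition 4}. Let $H$ denote $H_{y\to o}$. If $0<s<\frac12$ and $\beta:=r\,\theta^sR(2s)<1$, then $\E H^s<\infty$. If $z_0\ge d+2$, then $\E H^{1/2}<\infty$.

\medskip
\textsl{Proof of Proposition 4}. Let $a=a_{yo}$, and let $a_1,a_2,\dots$ be the other bond vectors at $y$. For a set $I$ of $d$ indices write $a=\sum_{i\in I}f_{I,i}a_i$. Dropping the remaining inputs gives
\begin{equation}
g^0_{y\to o}(t)\le\sum_{i\in I}f_{I,i}^2\,t_i .
\label{lin}
\end{equation}
If $e$ is a unit normal to the $a_j$ with $j\in I\setminus\{i\}$, then $|f_{I,i}|=|a\cdot e|/|a_i\cdot e|$. Hence $\E|f_{I,i}|^{2s}=R(2s)\ge1$. These coefficients are independent of the inputs.

We first treat $h=h^\theta_{y\to o}$. Put $\psi(T)=\E\min(h^s,T)$. We use the subadditivity of $x\mapsto\min(x^s,T)$, together with
\[
\E\min(Yx,T)\le\max(1,\E Y)\min(x,T)\qquad(Y,x\ge0),
\]
which follows from Jensen's inequality.

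The event $\deg y=d+1$ has probability $r/d$. On it, by Eq.~(\ref{lin}), the term $\theta g^0$ contributes at most $\beta\psi(T)$ to $\psi(T)$.

If $\deg y\ge d+2$, let $I$ index the $d$ smallest of the first $d+1$ inputs, and let $h_*$ be the largest input in $I$. The event $h_*>x$ requires two of these $d+1$ inputs to exceed $x$, so $\Pp(h_*>x)\le\binom{d+1}2\Pp(h>x)^2$. The contribution of $\theta g^0$ in this case is at most $C\,\E\min(h_*^s,T)$. Altogether,
\[
\psi(T)\le1+\beta\psi(T)+C\int_0^T\Pp(h^s>x)^2\,dx .
\]
By Proposition 1 there is $x_0$ with $C\,\Pp(h^s>x_0)\le(1-\beta)/2$. The last term is then at most $Cx_0+(1-\beta)\psi(T)/2$. Thus $\psi$ is bounded and $\E h^s<\infty$.

Now consider Eq.~(\ref{H}). If $\deg y=d+1$, increase all inputs to $H^{(k)}$ and use Eq.~(\ref{lin}). If $\deg y\ge d+2$, then in every term of the maximum at least $d$ of the first $d+1$ inputs are values of $h^\theta$. In this case
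\[
H^{(k+1)}\le1+\theta\deg y\sum_{\substack{I\subset\{1,\dots,d+1\}\\|I|=d}}\ \sum_{i\in I}f_{I,i}^2\,h^\theta_i .
\]
The finite variance of $(p_k)$ gives $\E\deg y<\infty$. Therefore
\[
\E(H^{(k+1)})^s\le C+\beta\,\E(H^{(k)})^s,
\]
and $\E H^s<\infty$ by monotone convergence.

Finally let $z_0\ge d+2$. Then $r=0$, so $\E H^{1/3}<\infty$. Eq.~(\ref{H}) gives
\[
H\le1+\frac{\theta\deg y}{\sigma},\qquad \sigma=\sigma_1\Big(\sum_{i=1}^{d+1}\frac{a_ia_i^T}{H_i}\Big).
\]
Eq.~(\ref{ball}), with $n=d+1$ and $s=\frac13$, gives $\Pp(\sigma\le\lambda)\le C\lambda^{2/3}$. Hence $\E\sigma^{-1/2}<\infty$. Since $\sigma$ is independent of $\deg y$, we obtain $\E H^{1/2}<\infty$. $\square$

\medskip
\textsl{Proposition 5}. If $z_0\ge d+2$, then Eq.~(\ref{main1}) holds. Moreover
\begin{equation}
\lim_{\omega\to0}\frac{\E[\tr (Q_{oo})^2;\ \deg o=z_0]}{\E\tr Q_{oo}}=1 .
\label{loc}
\end{equation}

\medskip
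\textsl{Proof of Proposition 5}. Put $m=z_0-d+1$ and $\lambda=\omega^2$, and fix $K\ge2$. Apply Eq.~(\ref{ball}) with $s=\frac12$ to the first $z_0$ bonds of the root, or to the first $z_0+1$ bonds when they exist. With Proposition 4 this gives
\begin{equation}
\Pp(\chi\le K\lambda)\le C_K\omega^m,\qquad
\Pp(\chi\le K\lambda,\ \deg o>z_0)\le C_K\omega^{m+1}.
\label{rough}
\end{equation}
In particular $\Phi(\omega)=O(\omega^m)$, by Eq.~(\ref{upper}).

Condition on $\deg o=z_0$ and on the incoming data $\xi=\big(H_i,(h_i^{1,\eta})_{\eta>0}\big)_{i\le z_0}$. Write $\Pp_\xi$ and $\E_\xi$ for this conditioning. The bond vectors of the root are still independent and uniform, so
\begin{equation}
\Pp_\xi(\chi\le K\lambda)\le C_K\,\omega^m\prod_iH_i^{1/2}.
\label{dom}
\end{equation}

Let $h_i=h_i^1$, $M=\sum_iX_i/h_i$ and $M_\eta=\sum_iX_i/h_i^{1,\eta}$, where $X_i$ are the projectors at the root. Then
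\[
W_o\le M\le M_\eta\le(1+\delta_\eta)M,
\]
where $\delta_\eta=\max_i(h_i/h_i^{1,\eta})-1$ depends only on $\xi$ and tends to $0$ with $\eta$.

Take $\varphi(x)=c/(c+x)$ with $c>0$. Eq.~(\ref{res}) at $\eta=c\lambda$ gives
\[
\|\varphi(L/\lambda)_{oo}-\varphi(M/\lambda)\|\le\delta_{c\lambda}.
\]
These functions span a dense subspace of $C_0([0,\infty))$, since a finite signed measure is determined by its Stieltjes transform. Hence, for every $\varphi\in C_0([0,\infty))$,
\begin{equation}
\|\varphi(L/\lambda)_{oo}-\varphi(M/\lambda)\|=o(1),
\label{approx}
\end{equation}
with an error bound that depends only on $\varphi$, $\xi$ and $\lambda$.

For $0<\varepsilon<1$ choose continuous functions with
\[
\mathbf 1_{[0,1-\varepsilon]}\le\varphi_-\le\mathbf 1_{[0,1]}\le\varphi_+\le\mathbf 1_{[0,1+\varepsilon]} .
\]
Then $\varphi_-(L/\lambda)_{oo}\le Q_{oo}\le\varphi_+(L/\lambda)_{oo}$. If $\sigma_1(M)\le(1-\varepsilon)\lambda$, Eq.~(\ref{approx}) shows that $Q_{oo}$ has an eigenvalue at least $1-o(1)$. Since $0\le Q_{oo}\le1$,
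\begin{align*}
\mathbf 1\{\sigma_1(M)\le(1-\varepsilon)\lambda\}-o(1)
&\le\tr(Q_{oo})^2\le\tr Q_{oo}\\
&\le\mathbf 1\{\sigma_1(M)\le(1+\varepsilon)\lambda\}+d\,\mathbf 1\{\sigma_2(M)\le2\lambda\}+o(1).
\end{align*}
All three events are contained in $\{\chi\le K\lambda\}$, because $W_o\le M$. Integrate over this last event, use Eqs.~(\ref{sharp}) and (\ref{dom}), and let $\varepsilon\to0$. We get
\[
\omega^{-m}\,\E_\xi[\tr Q_{oo};\ \chi\le K\lambda]\longrightarrow\kappa(h_1,\dots,h_{z_0}),
\]
and the same limit for $\tr(Q_{oo})^2$.

Eq.~(\ref{dom}) and Proposition 4 allow us to integrate over $\xi$ by dominated convergence. They also show that $\E\kappa$ is finite, and it is positive by Eq.~(\ref{kappa}). Roots of larger degree are negligible by Eq.~(\ref{rough}). Thus
\[
\omega^{-m}\,\E[\tr Q_{oo};\ \chi\le K\lambda]\longrightarrow p_{z_0}\E\kappa=dA .
\]
By Eq.~(\ref{outside}), the event $\chi>K\lambda$ contributes at most $C\omega^m/K$ to $\E\tr Q_{oo}$, with $C$ independent of $K$. Letting $K\to\infty$ proves Eq.~(\ref{main1}). The same computation for $\tr(Q_{oo})^2$ proves Eq.~(\ref{loc}). $\square$

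\medskip
\textsl{Remark}. One has $\tr Q_{oo}=\sum_v\tr(Q_{ov}Q_{vo})$. Eq.~(\ref{loc}) therefore says that, in mean square, the projector on the low frequency modes becomes block diagonal and is carried by the vertices of smallest coordination.

\medskip
\textsl{Proposition 6}. If $z_0=d+1$, then Eq.~(\ref{main2}) holds.

\medskip
\textsl{Proof of the upper bound in Proposition 6}. Let $0<2s<\gamma$. Then $rR(2s)<1$, so Proposition 4 applies for $\theta$ close enough to $1$. Eq.~(\ref{upper}) and Eq.~(\ref{ball}) with $n=d+1$ give $\Phi(\omega)\le C\omega^{4s}$. We can take $4s$ arbitrarily close to $2\gamma$.

\medskip
\textsl{Proof of the lower bound in Proposition 6}. Consider a random branch attached by a bond with vector $a_0$. A chain of length $n$ is a descending path $v_1,\dots,v_{n+1}$ from the first vertex of the branch, such that $v_1,\dots,v_n$ have degree $d+1$. The mean number of such chains is $r^n$.

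For a given chain, let $a_j$ be the vector of the bond $v_jv_{j+1}$. Let $e_j$ be a unit normal to the $d-1$ bond vectors at $v_j$ other than $a_{j-1}$ and $a_j$. Put
\[
x_j=|a_{j-1}\cdot e_j|,\qquad x_j'=|a_j\cdot e_j|,\qquad S_j=\sum_{i\le j}\log(x_i/x_i').
\]
The lines spanned by $a_0,e_1,a_1,e_2,\dots$ are independent and uniform. Hence all the $x_j,x_j'$ are independent copies of $x$.

Define a field on the branch by $\phi_{v_j}=\pm e^{-S_{j-1}}e_j/x_j$ for $j\le n$, and $\phi=0$ elsewhere. The signs can be chosen so that $a_0\cdot\phi_{v_1}=1$ and the only stretched bond inside the branch is $v_nv_{n+1}$. Its energy inside the branch and its norm are
\[
\mathcal E(\phi)=e^{-2S_n},\qquad \|\phi\|^2=\sum_{j\le n}e^{-2S_{j-1}}x_j^{-2}.
\]

Since $rR(\gamma)=1$, we can define a probability $\tilde\Pp$ by giving each pair $(x_j,x_j')$ the density $r(x_j/x_j')^\gamma$ with respect to its original law. Under $\tilde\Pp$ the logarithms of $x_j$ and $x_j'$ are integrable, and $S_j/j\to\mu=rR'(\gamma)>0$. The infinite series $\sum_je^{-2S_{j-1}}x_j^{-2}$ thus converges almost surely. Choose $K$ so that its sum is at most $K$ with probability at least $\frac12$.

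Fix $\delta>0$ and put $n=\lceil(1+\delta)\mu^{-1}\log(1/\omega)\rceil$. Call a chain good if
\[
\log(1/\omega)\le S_n\le(1+2\delta)\log(1/\omega),\qquad\|\phi\|^2\le K .
\]
By the law of large numbers, for small $\omega$ the number $Y$ of good chains satisfies
\[
\E Y=\tilde\E[e^{-\gamma S_n};\ \text{good}]\ge\tfrac14\,\omega^{\gamma(1+2\delta)} .
\]

Let $T$ be the size of the cluster of vertices of degree $d+1$ containing $v_1$ in the branch, with $T=0$ if $\deg v_1>d+1$. Then $Y\le dT$. The variable $T$ is dominated by the total progeny of a branching process with bounded offspring of mean $r<1$, so it has an exponential tail. Splitting according to whether $T\le n^2$,
\[
\E Y\le d\,n^2\,\Pp(Y\ge1)+Ce^{-cn^2}.
\]
It follows that $\Pp(Y\ge1)\ge\omega^{\gamma(1+3\delta)}$ for small $\omega$.

With probability at least $p_{d+1}\omega^{2\gamma(1+3\delta)}$, the root has degree $d+1$ and its first two branches both contain a good chain. On this event let $e$ be a unit normal to the other $d-1$ bond vectors of the root. Put $u_o=e$. On each of the two branches put $u=(a_0\cdot e)\phi$, with the $a_0$ and $\phi$ of that branch, and put $u=0$ elsewhere. No bond at the root is stretched, so
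\[
\mathcal E(u)\le2\omega^2,\qquad\|u\|^2\le1+2K .
\]

For $Q'=\mathbf 1_{[0,8\omega^2]}(L)$ the spectral theorem gives $\|(1-Q')u\|\le\frac12$. Therefore
\[
1=e\cdot u_o\le(e\cdot Q'_{oo}e)^{1/2}\,\|u\|+\tfrac12 ,
\]
and $\tr Q'_{oo}\ge1/(4+8K)$. By Eq.~(\ref{phi}),
\[
\Phi(\sqrt8\,\omega)\ge c\,\omega^{2\gamma(1+3\delta)} .
\]
Since $\delta$ is arbitrary, the proof is complete. $\square$

\section{Conclusions}

The low frequency exponent of the hyperstatic spring network had been studied numerically in \cite{BPPS}. Under the strict Maxwell count (\ref{maxwell}) we have proved that
\[
\alpha=z_0-d\quad\text{if }z_0\ge d+2,\qquad\qquad
\alpha=2\gamma-1\quad\text{if }z_0=d+1 .
\]
In the first regime the low frequency spectrum comes from single vertices whose bonds almost lie in a hyperplane. In the second, chains of vertices with $d+1$ contacts and length of order $\log(1/\omega)$ produce more modes than single vertices do.

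The quartic law is therefore not universal in this model. It holds exactly when $z_0=d+4$, which for hyperstatic regular graphs leaves only $(d,Z)=(2,6)$ and $(3,7)$. On regular graphs the exponent $Z-d$ diverges when $d\to\infty$ with $Z/d>2$ fixed, in agreement with the Marchenko-Pastur gap.

All our statements concern the cumulative function $\Phi$. We have not proved pointwise asymptotics for its derivative, and for $z_0=d+1$ we have determined the exponent but not the prefactor.

\appendix

\section{The Maxwell count for the standard ensembles}

Let $F(q)=\E(d-J_q)_+$ and $Z>2d$.

In case (a), group $2d$ of the binomial trials into $d$ pairs. Then $(d-J_q)_+$ is at most the number of pairs in which both trials fail. Hence $F(q)\le d(1-q)^2$, and Eq.~(\ref{maxwell}) holds with $\theta_0=Z/(2d)$.

In case (b), let $\zeta=Z-z_0$. We may assume $\zeta>0$, since $\zeta=0$ falls under (a). The generating function of the degree is $G(x)=x^{z_0}e^{\zeta(x-1)}$. Differentiating the binomial law gives
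\[
F'(q)=-\sum_kkp_k\,\Pp\big(\mathrm{Bin}(k-1,q)\le d-1\big),\qquad
F''(q)=\frac{q^{d-1}\,G^{(d+1)}(1-q)}{(d-1)!}.
\]
By Rolle's theorem, counting the zero at $-\infty$, each derivative of $G$ is $e^{\zeta x}$ times a polynomial with only real nonpositive zeros. Hence $F''$ is log-concave on $(0,1)$.

We have $F''(0)=0$ and $F''(1)=rZ$. If $z_0\ge d+2$ then $r=0$. If $z_0=d+1$ then $\zeta>d-1$, so
\[
r<\tfrac12(d+1)e^{1-d}\le\frac3{2e}<1 .
\]

Put $\Psi(q)=F(q)-Z(1-q)^2/2$. Then $\Psi''$ is negative at both endpoints, and the set where it is nonnegative is an interval. Also $\Psi'(0)=\Psi'(1)=0$. Thus $\Psi'$ is first negative and then positive on $(0,1)$. Since $\Psi(0)=d-Z/2<0$ and $\Psi(1)=0$, we get $\Psi<0$ on $[0,1)$.

The ratio $F(q)/(1-q)^2$ extends continuously to $q=1$, with value $rZ/2$. Its maximum on $[0,1]$ is therefore smaller than $Z/2$, which is Eq.~(\ref{maxwell}).

\section{The smallest eigenvalue of one block}

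We prove Eq.~(\ref{sharp}). Constants may depend on $t_1,\dots,t_n$. Let $\Delta$ be the $(d-1)$-dimensional volume spanned by $a_1,\dots,a_{d-1}$, and fix $\delta>0$.

We first discard small values of $\Delta$. The integration over $e'$ in the proof of Proposition 3, together with rotation invariance, gives for any fixed unit vector $e$
\[
\Pp(\sigma_1(M)\le\omega^2,\ \Delta\le\delta)
\le C\omega^{1-d}\,\Pp(|a_i\cdot e|\le C\omega\text{ for all }i,\ \Delta\le\delta).
\]
Conditionally on $|a_i\cdot e|\le C\omega$ for all $i$, the $a_i$ are within $O(\omega)$ of independent uniform unit vectors $b_i$ of $e^\perp$. Hence
\begin{equation}
\limsup_{\omega\to0}\omega^{-m}\,\Pp(\sigma_1(M)\le\omega^2,\ \Delta\le\delta)
\le C\,\Pp(|\det(b_1,\dots,b_{d-1})|\le2\delta),
\label{small}
\end{equation}
and the right side tends to $0$ with $\delta$.

The number $\Delta^2$ is the product of the $d-1$ largest eigenvalues of $\sum_{i<d}a_ia_i^T$, and this matrix is at most $CM$. So $\sigma_2(M)\le\omega^2$ implies $\Delta\le C\omega$. The second part of Eq.~(\ref{sharp}) now follows from Eq.~(\ref{small}).

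Next condition on $a_1,\dots,a_{d-1}$ with $\Delta>\delta$, and let $e$ now be a unit normal to them. Write
\[
a_i=\omega y_i\,e+\sqrt{1-\omega^2y_i^2}\;b_i ,
\]
with unit vectors $b_i\in e^\perp$. For $i<d$ one has $y_i=0$ and $b_i=a_i$. For $i\ge d$ the $b_i$ are uniform and independent of the $y_i$. The joint density of $y=(y_d,\dots,y_n)$ is $(c_d\,\omega)^m(1+o(1))$ on bounded sets.

If $\sigma_1(M)\le\omega^2$, the corresponding unit eigenvector has scalar product $O(\omega)$ with every $a_i$. It is then within $C_\delta\omega$ of $\pm e$, so that $|y|\le C_\delta$.

In the decomposition $\R e\oplus e^\perp$, for bounded $y$,
\[
M=\begin{pmatrix}
\omega^2\sum_iy_i^2/t_i&\ \omega\sum_iy_ib_i^T/t_i+O(\omega^3)\\[2pt]
\omega\sum_iy_ib_i/t_i+O(\omega^3)&B+O(\omega^2)
\end{pmatrix},\qquad B=\sum_i\frac{b_ib_i^T}{t_i}\ge c_\delta .
\]
Taking the Schur complement,
\[
\frac{\sigma_1(M)}{\omega^2}\longrightarrow\Lambda(y):=\min_{w\in e^\perp}\sum_{i=1}^n\frac{(y_i+b_i\cdot w)^2}{t_i}.
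\]

The sum on the right is a quadratic form in $(y,w)$ with determinant $\Delta^2/\prod_it_i$. This determinant also equals $\det\Lambda\,\det B$. The ellipsoid $\{\Lambda\le1\}$ thus has volume $\Omega_m(\prod_it_i\,\det B)^{1/2}/\Delta$. Bounded convergence, followed by $\delta\to0$ and Eq.~(\ref{small}), gives
\[
\lim_{\omega\to0}\omega^{-m}\,\Pp(\sigma_1(M)\le\omega^2)
=c_d^{\,m}\,\Omega_m\,\E\,\frac{(t_1\cdots t_n\det B)^{1/2}}{\Delta}.
\]

Finally we use the linear Blaschke-Petkantschin formula (\cite{SW}, Theorem 7.2.1). Applied to $d-1$ Gaussian vectors of $\R^d$, it shows that, given their span, the directions $a_1,\dots,a_{d-1}$ have density proportional to $\Delta$ with respect to independent uniform unit vectors of that span. This cancels the factor $1/\Delta$ and gives Eq.~(\ref{kappa}).

\end{document}
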